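# THE GLOBAL CKM FIT: CONFIDENCE LEVELS WITH GUARANTEED COVERAGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global CKM fits in the *R*fit scheme confine theoretical parameters to ranges and usually read confidence levels from a $\chi^2$ table. We determine the worst-case coverage of this procedure for Gaussian measurements and linear predictions. With $d$ parameters of interest and any number of ranges, of total size $\tau$ in units of the statistical errors, $\Delta\chi^2$ is stochastically bounded by a noncentral $\chi^2_d(\tau^2)$ variable. The bound is optimal at every confidence level, and follows from an off-centre extension of Gromov's waist inequality. A second, nearly optimal bound covers a given number of ranges of any width. Both hold exactly for non-linear predictions if the fit is linearized at the tested point.

## 1 Introduction

In the Standard Model (SM), quark mixing and $CP$ violation are governed by the four parameters $\lambda$, $A$, $\bar\rho$ and $\bar\eta$ of the CKM matrix. Many more observables than parameters are measured, so a global fit both locates the apex of the Unitarity Triangle and tests the SM.

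Several of these observables depend on hadronic quantities whose errors have no probability distribution. The *R*fit scheme lets each such quantity vary freely inside a range. It underlies the analysis of Laplace [1] and the *CKMfitter* programme [2], and it is meant to be conservative. However, the usual conversion of $\Delta\chi^2$ into a confidence level (CL) relies on Wilks' theorem, which does not apply to bounded parameters.

Guaranteed coverage is available for other test statistics: a quadratic statistic with a $p$-value maximized over the biases [3], linear estimators [4] and, asymptotically, score statistics [5]. For the likelihood ratio itself, distributions are known at specified boundary points [6]. Batlle *et al.* showed that the Wilks threshold can fail in constrained Gaussian models [7], and developed calibrations that depend on the problem and on its rank [8]. With $k$ ranges, counting dimensions gives the safe bound $\chi^2_{d+k}$; for cones, Perlman's bound saves half a degree of freedom [9]. We know of no earlier guarantee for *R*fit that stays finite as $k$ grows, and of no proof that it is conservative when the true values lie at the centres of the ranges.

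We prove both statements, with the best possible thresholds. We also lower the bound for fixed $k$ to nearly its optimum. No new fit to data is performed, and all numbers below are evaluations of closed formulae.

## 2 Statistical Framework and Fit Ingredients

The measurements are modelled as
$$x_{\rm exp}=X\mu+X'\nu+B\delta+\text{noise},$$
where the noise is Gaussian with known non-singular covariance. The $d$ parameters of interest are $\mu$, and $\nu$ are free nuisance parameters. The theoretical errors $\delta$, measured from the centres of their ranges, lie in a box. Any compact, convex, centrally symmetric set would serve equally well. A hadronic input that has a statistical error counts as one more measurement. *R*fit minimizes $\chi^2$ over $\nu$ and over the box, and quotes the region $\{\mu:\Delta\chi^2(\mu)\le c\}$.

We rescale the data to unit covariance, project out the columns of $X'$, and subtract the contribution of the true $\mu$. This leaves
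$$y=b+g\in\mathbb R^n,\qquad b\in K .$$
Here $g$ is a standard Gaussian vector, $K=-K$ is the image of the box, and $b$ is the image of the true $\delta$. Let $V$ be the span of the transformed columns of $X$, assumed of dimension $d$. At the true $\mu$, $\Delta\chi^2$ equals
$$D(y)={\rm dist}^2(y,K)-{\rm dist}^2(y,K+V).\tag{1}$$
The region therefore misses the true value with probability $P(D>c)$.

Two numbers describe the ranges:
$$k=\dim K,\qquad \tau=\max_{z\in K}|z| .$$
If the measurements are uncorrelated and each range $\pm\Delta_j$ shifts its own measurement, of error $\sigma_j$, then $\tau^2\le\sum_j\Delta_j^2/\sigma_j^2$.

We write $T_n(c)=P(\chi^2_n>c)$, and $\chi^2_d(\tau^2)$ for a noncentral variable with noncentrality $\tau^2$. The closed ball of centre $p$ and radius $r$ is $B(p,r)$.

Let $\Pi y$ be the point of $K$ nearest to $y$, and let
$$F=\{y:\ y-\Pi y\perp V\}.$$
This is the set of data for which the true $\mu$ is a best fit. All our upper bounds start from the following observation, a form of the Lipschitz property of likelihood ratios under convex constraints (cf. [10]).

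**Lemma 1.** *For any compact convex $K$, $D(y)\le{\rm dist}^2(y,F)$.*

*Proof.* Take $y'\in F$ and put $u=y'-\Pi y'$. Then $u\cdot v=0$ for $v\in V$, and $u\cdot z\le u\cdot\Pi y'$ for $z\in K$. Hence
$$|y-z-v|^2\ge 2u\cdot(y-z-v)-|u|^2\ge 2u\cdot(y-\Pi y')-|u|^2 .$$
Since ${\rm dist}^2(y,K)\le|y-\Pi y'|^2$, we obtain $D(y)\le|y-\Pi y'-u|^2=|y-y'|^2$. ∎

## 3 Standard Fit

**Theorem 1.** *For every fit of the form (1) and every $c>0$,*
$$P(D>c)\le P\big(\chi^2_d(|b|^2)>c\big)\le P\big(\chi^2_d(\tau^2)>c\big).\tag{2}$$
*The right-hand side is the supremum of $P(D>c)$ over all fits with the given $d$ and $\tau$.*

In particular, when the true values lie at the centres of their ranges ($b=0$), the Wilks threshold is valid for any number and width of ranges. Away from the centres it can fail, and Table 1 shows by how much.

**Table 1.** Optimal 95% CL thresholds from Eq. (2), and the worst-case probability that the nominal 95% Wilks region misses the true value.

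| $\tau$ | Threshold, $d=1$ | Threshold, $d=2$ | Wilks error, $d=1$ | Wilks error, $d=2$ |
|---|---|---|---|---|
| 0 | 3.84 | 5.99 | 5% | 5% |
| 1 | 7.00 | 8.64 | 17% | 13% |
| 2 | 13.3 | 14.6 | 52% | 42% |

For example, twenty ranges with $\Delta_j/\sigma_j=0.2$ give $\tau<1$. The threshold 7.0 is then safe for one parameter, whereas counting dimensions requires 32.7.

### 3.1 An Off-Centre Waist Inequality

Let $G_b$ denote the law of $b+g$.

**Proposition.** *Let $f:\mathbb R^n\to\mathbb R^d$, with $n\ge d$, be continuous and odd. For all $b\in\mathbb R^n$ and $r>0$,*
$$G_b\{y:{\rm dist}(y,f^{-1}(0))\le r\}\ \ge\ q\equiv P\big(\chi^2_d(|b|^2)\le r^2\big).\tag{3}$$

Because $K=-K$, the $V$-component of $y-\Pi y$ is a continuous odd map, and its zero set is $F$. Lemma 1 and Eq. (3) with $r=\sqrt c$ therefore give Eq. (2).

For $b=0$, Eq. (3) is the odd version of Gromov's waist theorem [11], proved by Akopyan and Karasev ([12], Theorem 4.2). Klartag obtained an off-centre inequality for complex-analytic sets by another method [13]. We follow the scheme of [11,12,14]: space is cut into nearly $d$-dimensional convex pieces whose centres lie on $f^{-1}(0)$. The new step is to find a centre that works for $G_b$ and $G_{-b}$ at once.

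We use two standard facts [15]:

- Marginals of log-concave functions are log-concave (Prékopa's theorem).
- A density proportional to $e^{-t|x|^2/2}$ times a log-concave function has covariance at most $1/t$ (the Brascamp–Lieb inequality).

### 3.2 The Centre of a Piece

**Lemma 2.** *Let $\omega$ be a probability measure on $\mathbb R^d$ with bounded support and density proportional to $h(x)e^{-|x|^2/2}$, where $h$ is log-concave. Let $\omega_a$ be the probability measure proportional to $e^{a\cdot x}\omega$. For every $\epsilon>0$ there is a point $p$ such that*
$$\omega_a\big(B(p,r+\epsilon)\big)\ge q-\epsilon\quad\text{for all }|a|\le|b| .$$

*Proof.* We use the heat-flow transport of Kim and Milman [16]. Let $Z$ have law $\omega_a$, and put $Z_s=Z+\sqrt s\,g$ with $g$ independent of $Z$. Write $\ell=\ell(s)=\sqrt{1+s}$.

For $a=0$, define $m_s(y)=E[Z\mid Z_s=y]$. Completing the square shows that for general $a$ this conditional mean is $m_s(y+sa)$. The Jacobian of $m_s$ is the conditional covariance divided by $s$, so Brascamp–Lieb gives
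$$0\le\nabla m_s\le\ell^{-2}.$$

The density $p_s$ of $Z_s$ solves the heat equation. It is therefore transported by the velocity field $-\frac12\nabla\ln p_s$, that is, by the flow of
$$\frac{dy}{ds}=\frac{y-m_s(y+sa)}{2s}.\tag{4}$$
This field is smooth and globally Lipschitz in $y$ on any interval $0<s_0\le s\le S$.

Let $y_0(s)$ solve Eq. (4) for $a=0$ with $y_0(S)=0$, and set $p=y_0(s_0)$. Let $y_a(s)$ solve Eq. (4) for general $a$ with $y_a(s_0)=p$.

*Two solutions with the same $a$.* Their distance $u$ obeys
$$u'\ge \frac{u(1-\ell^{-2})}{2s}=\frac{u}{2\ell^2},$$
so $u/\ell$ is non-decreasing. Consequently
$$P\big(|Z_{s_0}-p|\le r\ell(s_0)\big)\ge P\big(|Z_S-y_a(S)|\le r\ell(S)\big).\tag{5}$$

*The solutions $y_a$ and $y_0$.* Their difference $z$ obeys
$$z'=\frac{z-\ell^{-2}M(z+sa)}{2s},$$
where $M$, the average of $\ell^2\nabla m_s$ along a segment, is symmetric with $0\le M\le1$. Where $u=|z|>0$, put $\theta^2=z\cdot Mz/u^2$, with $0\le\theta\le1$. The Cauchy–Schwarz inequality gives $|z\cdot Ma|\le u\theta|a|$, and hence
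$$u'\le\Big(1-\frac{\theta^2}{\ell^2}\Big)\frac{u}{2s}+\frac{\theta|a|}{2\ell^2}.\tag{6}$$
Substitute $U=|a|(\ell-1)$ for $u$ in Eq. (6). The left side then exceeds the right side by
$$\frac{|a|\,(\ell-\theta)(1-\theta)}{2\ell^2(\ell+1)}\ge0 .$$
Since $u(s_0)=0\le U(s_0)$, Gronwall's lemma gives $u\le U$. In particular, $|y_a(S)|\le|b|\,\ell(S)$.

As $S\to\infty$, $Z_S/\ell(S)$ tends to $g$, uniformly in $a$ because $Z$ is bounded. The right side of Eq. (5) is thus at least $q-o(1)$. As $s_0\to0$, the left side is at most $\omega_a(B(p,r+\epsilon))+o(1)$, again uniformly. It suffices to take $S$ large and $s_0$ small. ∎

### 3.3 Proof of the Proposition

If $n=d$, the claim follows from $f(0)=0$. Assume $n>d$, and fix $L>0$ and $\epsilon>0$.

*Centres.* For a convex body $P\subset B(0,L)$, define
$$H_P(p)=\min_\pm\frac{G_{\pm b}\big(P\cap B(p,r+2\epsilon)\big)}{G_{\pm b}(P)} .$$
This function is jointly continuous in $(P,p)$, log-concave in $p$, and zero for $|p|>L'=L+r+2\epsilon$. Hence $H_P(p)\,e^{-\epsilon|p|^2/L'^2}$ has a unique maximizer $c(P)$. It depends continuously on $P$, and satisfies
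$$c(-P)=-c(P),\qquad H_P(c(P))\ge e^{-\epsilon}\max H_P .$$

Call $P$ *thin* if it lies within distance $\epsilon$ of an affine $d$-plane. For such a $P$, apply Lemma 2 to the marginal of $G_0|_P$ on that plane; it has the required form by Prékopa's theorem.

Passing from $G_0$ to $G_{\pm b}$ multiplies the density by $e^{\pm b\cdot y}$, up to normalization. The part of $b$ along the plane produces the tilt treated in Lemma 2. The transverse part varies by a factor of at most $e^{2|b|\epsilon}$ over $P$. Every thin body therefore satisfies
$$H_P(c(P))\ge e^{-(2|b|+1)\epsilon}(q-\epsilon).\tag{7}$$

*Cuts.* Start from the half-ball $B(0,L)\cap\{n_0\cdot y\ge0\}$ and cut it repeatedly, following a binary tree of depth $I$. At node $w$, the current piece is cut by the hyperplane with unit normal $n_w$ that bisects its width in that direction. The normal $n_w$ lies in a $(d+1)$-dimensional coordinate subspace that depends only on the depth of $w$; $n_0$ lies in a fixed one. The final pieces are convex bodies that depend continuously on the normals. The normals range over $\Omega=(S^d)^{2^I}$.

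Consider the projection of a piece on the subspace used for a cut. Each half of it contains a copy of the whole projection scaled by $1/2$. The cut thus multiplies its volume by at most $1-2^{-d-1}$. If every coordinate subspace is used often enough, all $(d+1)$-dimensional coordinate projections of all final pieces have arbitrarily small volume, whatever the normals. By the Cauchy–Binet formula, so does every $(d+1)$-simplex inside a final piece.

In such a piece, choose points $x_0,\dots,x_{d+1}$ successively, each as far as possible from the affine hull of the previous ones. The distances satisfy $h_1\ge\dots\ge h_{d+1}$, and the simplex has volume $h_1\cdots h_{d+1}/(d+1)!$. The piece lies within $h_{d+1}$ of the affine hull of $x_0,\dots,x_d$. For $I$ large enough, all final pieces are therefore thin.

*Choice of the normals.* Define $\Psi:\Omega\to(\mathbb R^d)^{2^I}$ as follows. The component $\Psi_0$ is the sum of $f(c(P))$ over all final pieces. The component $\Psi_w$ is the sum over the pieces on the positive side of node $w$, minus the sum over those on its negative side. If $\Psi=0$, descending the tree shows that $f(c(P))=0$ for every final piece.

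Consider the group generated by two kinds of operation:

- reversing one $n_w$ and exchanging the two subtrees below $w$;
- reversing all normals, including $n_0$, which sends each piece $P$ to $-P$.

This group has order $2^{2^I}$. It acts freely on $\Omega$: a non-trivial element reverses either $n_0$ or the normal at a highest node where it acts. The map $\Psi$ is equivariant when the same signed permutations act on its components.

The map that deletes the last coordinate of each normal is also equivariant. It has exactly $2^{2^I}$ zeros, all non-degenerate, and they form one orbit. The associated vector bundle over the quotient of $\Omega$ thus has a non-zero Euler number modulo 2, so every continuous section vanishes somewhere. Hence $\Psi$ has a zero.

*Summation.* For these normals, the final pieces and their negatives tile $B(0,L)$, and all their centres lie in $f^{-1}(0)$. Summing Eq. (7) with weights $G_b(P)$ gives
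$$G_b\{{\rm dist}(y,f^{-1}(0))\le r+2\epsilon\}\ge e^{-(2|b|+1)\epsilon}(q-\epsilon)\,G_b(B(0,L)).$$
Letting $\epsilon\to0$ and $L\to\infty$ proves Eq. (3). ∎

### 3.4 Optimality

The case $\tau=0$ is immediate. For $\tau>0$, average $k$ measurements of one quantity, each with unit error and range $\pm\Delta$, where $\Delta=\tau/\sqrt k$. Let every true bias be $+\Delta$, so that $y_j=\Delta+g_j$ and
$$\chi^2(\mu)=\sum_j(|y_j-\mu|-\Delta)_+^2 .$$
Write $\bar y$ for the mean of the $y_j$, and ${\rm cl}(x)$ for $x$ clipped to $[-\Delta,\Delta]$. Integrating $d\chi^2/d\mu$ gives
$$D\ge\chi^2(0)-\chi^2(\bar y)=k\bar y^2-2\int_0^{\bar y}\sum_j{\rm cl}(y_j-s)\,ds .$$

The first term is exactly $\chi^2_1(\tau^2)$. The second is bounded in modulus by $2\tau\sqrt k\,|\bar y|$ times the supremum, over $s$ between $0$ and $\bar y$, of $|k^{-1}\sum_j{\rm cl}(y_j-s)/\Delta|$. As $k\to\infty$, both $\Delta$ and $\bar y$ tend to zero. Thus ${\rm cl}(y_j-s)/\Delta={\rm sign}\,g_j$ for all these $s$, except for a vanishing fraction of the $j$. By the law of large numbers, the second term tends to zero in probability.

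Adding $d-1$ parameters, each measured separately without a range, adds an independent $\chi^2_{d-1}$. The bound (2) is attained in the limit, which completes the proof of Theorem 1. ∎

## 4 Beyond the Standard Fit

### 4.1 Wide Ranges

When theoretical errors dominate, $\tau$ is large and a bound in terms of $k$ is more useful.

**Theorem 2.** *Let $k\ge1$ and $N=d+k$. Whatever the widths of the ranges, for every $c>0$,*
$$P(D>c)\le\tfrac14T_N(c)+\tfrac12T_{N-1}(c)+\tfrac14P(\chi^2_{N-2}+W>c),\tag{8}$$
*where $W$ is the smaller of two $\chi^2_1$ variables, all variables are independent, and $\chi^2_0=0$. Conversely, the supremum of $P(D>c)$ over fits with the given $d$ and $k$ is at least the right side of Eq. (8) with $W$ replaced by zero.*

*Proof of the upper bound.* Move the origin to $b$, so that $0\in K$ and $y=g$. Only the component of $y$ in $E=V+{\rm span}\,K$ enters $D$, so we work in $E$, whose dimension is at most $N$.

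Consider first a plane, and two unbounded curves starting at its origin. Suppose that $p_+\cdot p_-\le0$ for any point $p_+$ of the first curve and $p_-$ of the second. We claim that the distance from a standard Gaussian point to these curves is stochastically at most its distance to two perpendicular rays.

Indeed, for $R>r$ each curve has a point of norm $\sqrt{R^2-r^2}$. On the circle of radius $R$, the points within $r$ of it form an arc of half-angle $\arcsin(r/R)$. (This device also appears in [12].) The centres of the two arcs are at least $\pi/2$ apart. Their union is smallest when they are exactly $\pi/2$ apart, as they are for perpendicular rays. Circles with $R\le r$ are covered entirely, and the claim follows.

Let $\Lambda$ be the squared distance to two perpendicular rays. On the four quadrants it is distributed as $\chi^2_2$, $\chi^2_1$, $\chi^2_1$ and $W$. The right side of Eq. (8) is therefore $P(\chi^2_{N-2}+\Lambda>c)$.

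If $\dim E<N$, then $D\le|y|^2$, which is stochastically at most $\chi^2_{N-2}+\chi^2_1$. The claim, applied to a straight line, bounds $\chi^2_1$ by $\Lambda$ and gives Eq. (8).

If $\dim E=N$, the projection orthogonal to $V$ maps ${\rm span}\,K$ bijectively onto a $k$-dimensional space. The image $C$ of $K$ is a convex body containing $0$. We need a unit vector $e\perp V$ and points $z_\pm\in K$ that maximize $\pm e\cdot z$ over $K$, with $z_-$ and $z_+$ on opposite sides of $0$ along one line (an affine diameter [17]). There are two cases.

- If $0$ is on the boundary of $C$, take for $e$ an outward normal there. Take $z_+=0$ and any minimizer $z_-$.
- Otherwise, let $\kappa$ be the smallest positive number with $-C\subset\kappa C$. Choose $x\in C$ with $-x$ on the boundary of $\kappa C$, and an outward normal $e$ at that point. Then $-x/\kappa$ maximizes $e\cdot z$ on $C$, and $x$ minimizes it. Take their preimages as $z_+$ and $z_-$.

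The curves
$$\Gamma_\pm=[0,z_\pm]\cup\{z_\pm\pm te:\ t\ge0\}$$
lie in one plane. They also lie in $F$, because their residuals $y-\Pi y$ are multiples of $e$. Since $z_+\cdot z_-\le0$ and $e\cdot z_+\ge0\ge e\cdot z_-$, they satisfy the hypothesis of the claim. The other $N-2$ coordinates add an independent $\chi^2_{N-2}$ to the squared distance, and Lemma 1 gives Eq. (8).

*Proof of the converse.* Write $y=(t,w)\in V\oplus\mathbb R^k$, and let $e_1$ be the first axis of $V$. Take $k$ ranges with directions $e_1+\epsilon v_j$, where the $v_j$ form a basis of $\mathbb R^k$. Put the true values at the lower ends of the ranges, and let the widths tend to infinity.

As $\epsilon\to0$, $K$ tends to the ray along $e_1$, while its projection remains the cone generated by the $v_j$. That cone can be taken arbitrarily close to the half-space $w_k\ge0$: slightly lift the vertices of a simplex centred in the hyperplane $w_k=0$. In these successive limits,
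$$D\to|y|^2-(t_1)_+^2-(-w_k)_+^2 ,$$
whose tail probability is $\frac14T_N+\frac12T_{N-1}+\frac14T_{N-2}$. ∎

The last probability in Eq. (8) has simple bounds. In polar coordinates, $W=\chi^2_2\sin^2\phi$ with $\phi$ uniform on $(0,\pi/4)$.

- For $N=2$, it equals $T_1(c)^2$.
- For $N=3$, it is at most $T_1(c)+4(4/\pi-1)f_1(c)$, where $f_1$ is the $\chi^2_1$ density. At fixed $\phi$, the excess over $T_1(c)$ is $f_1(c)\int_0^c\sqrt{c/u}\;e^{-(c-u)\cot^2\phi/2}\,du$. The two factors in the integrand are oppositely monotone, so Chebyshev's integral inequality bounds the excess by $4f_1(c)\tan^2\phi$.
- For $N\ge4$, it is at most $(4/\pi)\,T_{N-2}(c)$, because $e^{c/2}T_{N-2}(c)$ is non-decreasing and $E\,e^{W/2}=4/\pi$.

For $N\ge4$ the guarantee thus reads
$$P(D>c)\le\tfrac14T_N(c)+\tfrac12T_{N-1}(c)+\tfrac1\pi T_{N-2}(c).\tag{9}$$
At every CL, this is at most 1.07 times the true worst case. Table 2 lists the thresholds.

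**Table 2.** Thresholds at 95% CL for ranges of arbitrary width. The optimal value lies between the first two rows.

| $N=d+k$ | 2 | 3 | 4 | 6 | 9 |
|---|---|---|---|---|---|
| Too small for some fit | 4.2 | 6.2 | 8.0 | 11.2 | 15.6 |
| Safe for every fit | 4.3 | 6.4 | 8.1 | 11.4 | 15.8 |
| $\chi^2_N$ quantile | 5.99 | 7.81 | 9.49 | 12.6 | 16.9 |

A single range already invalidates the Wilks threshold. For $d=k=1$, the nominal 95% interval can miss the true value with a probability approaching 6.2%.

### 4.2 Wide and Narrow Ranges Together

Suppose that $k_1$ ranges are wide and that the others have total size $\tau_2$. Fixing the wide-range parameters at their true values can only raise the first term of Eq. (1). Freeing them completely can only lower the second. Theorem 1, with these parameters added to $\mu$, then gives
$$P(D>c)\le P\big(\chi^2_{d+k_1}(\tau_2^2)>c\big).\tag{10}$$
Eqs. (2), (8) and (10) bound the same probability, so the smallest of them may be used.

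### 4.3 Non-Linear Predictions

The CKM predictions are not linear in $(\bar\rho,\bar\eta)$. The theorems apply to the ordinary $\Delta\chi^2$ only as far as a linearization is accurate. A small change of statistic, in the spirit of score tests [18], removes this approximation.

Replace $X\mu$ by any differentiable function $x(\mu)$ whose Jacobian has rank $d$, and let $V_\mu$ be the span of that Jacobian. With data rescaled and projected as in Section 2, define
$$\widetilde D(\mu)={\rm dist}^2\big(x_{\rm exp}-x(\mu),K\big)-{\rm dist}^2\big(x_{\rm exp}-x(\mu),K+V_\mu\big).$$
This is the $\Delta\chi^2$ of the fit linearized at the tested point. At the true $\mu$ one has $x_{\rm exp}-x(\mu)=b+g$ exactly, so $\widetilde D$ is of the form (1). All the bounds above therefore hold for the region $\{\widetilde D(\mu)\le c\}$, however curved the model.

As an example, take the apex determined from the three angles and from $\Delta m_d/\Delta m_s$. At leading order in $\lambda$,
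$$\ln\frac{\Delta m_d}{\Delta m_s}=\ln\big[(1-\bar\rho)^2+\bar\eta^2\big]+2\ln\lambda-2\ln\xi+\text{const},$$
where $\xi$ is the SU(3)-breaking hadronic ratio. Assume Gaussian errors on the angles and on the logarithms, and a range for $\xi$ only. Then $d=2$ and $k=1$, and $\widetilde D\le6.4$ is a guaranteed 95% region for any width of that range. Compared with the Wilks value 5.99, $\sqrt c$ grows by only 3.4%. Adding $|V_{ub}/V_{cb}|$ with its own range raises the threshold to 8.1.

For the inputs of Ref. [1], the ranges act on seven quantities: three determinations of $|V_{ub}|$, and $|V_{cb}|$, $\epsilon_K$, $\Delta m_d$ and $\Delta m_s$. In a Gaussian linearization of that fit, the threshold 15.8 is therefore safe for the apex.

## 5 Beyond the Standard Model: the example of $B_d$ mixing

New physics in mixing can be described by $M_{12}=r_d^2e^{2i\theta_d}M_{12}^{\rm SM}$, as in Ref. [1]. A test of the SM point has $\mu=(r_d^2,2\theta_d)$ and $d=2$, with the CKM parameters among the free nuisance parameters. Each bound above, evaluated at the observed $\Delta\chi^2$, is a valid $p$-value for the linearized fit.

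Take two ranges of arbitrary width, so that $N=4$. An observed $\Delta\chi^2=11.83$ is nominally a $3\sigma$ effect, with $p=0.0027$. Eq. (9) guarantees $p\le0.0096$, about $2.6\sigma$, and the converse in Theorem 2 shows that some fits reach $0.0093$. A guaranteed $5\sigma$ result follows from $\Delta\chi^2\ge32.7$, in place of the nominal 28.7.

## 6 Conclusion

The confidence levels of *R*fit can be given a rigorous meaning without simulation. The scheme is conservative when the true theoretical parameters lie at the centres of their ranges. Over all fits with ranges of total size $\tau$, its worst-case distribution is exactly $\chi^2_d(\tau^2)$. For a fixed number of ranges of any width, the optimal 95% threshold is located to within 0.2 in every case of Table 2.

These thresholds are larger than the nominal ones, which can undercover, and smaller than those obtained by counting dimensions when the better bound is used. Their optimality refers to thresholds that depend only on $(d,\tau)$ or on $(d,k)$. A particular fit may admit a lower threshold, and another statistic [3,4] may give a shorter interval.
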